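\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cf{\mathbbm{1}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fc{\mathfrak{c}}
\newcommand\eps{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
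\newcommand\wt{\widetilde}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title[Spectral multipliers for Stokes operators]{$L^p$-spectral multipliers for Stokes operators with measurable viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a multiplier theorem of H\"ormander type for Stokes operators with bounded measurable viscosity on bounded Lipschitz domains in $\R^d$, $d\ge2$, under no-slip, slip, or mixed boundary conditions. It requires $s>d|1/p-1/2|$ derivatives, and this threshold is optimal. For $p\ge2$ it holds up to the exponent at which the semigroup ceases to be bounded, and we show that this exponent is at least $2d/(d-2)$. The proof rests on an abstract multiplier theorem in which commutator estimates take the place of Gaussian estimates.
\end{abstract}

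\maketitle

\section{Introduction}

Every bounded function $F$ of a self-adjoint operator $A\ge0$ acts on $L^2$. Whether $F(A)$ also acts on $L^p$ depends on the smoothness of $F$ and on how fast the waves generated by $A$ spread. The general theorems that extend H\"ormander's result for the Laplacian (\cite{Ho}) control this spreading through pointwise or generalized Gaussian estimates for the semigroup (\cite{Bl,DOS,KU1}).

In \cite{KU2}, P.C.\ Kunstmann and M.\ Uhl verified such estimates for three systems of continuum physics, and obtained multiplier theorems of order $s>3|1/p-1/2|$ on domains in $\R^3$. They treated the Maxwell operator with measurable coefficients, the Lam\'e system, and the Stokes operator with Hodge boundary conditions. In the last case the Helmholtz projection commutes with the vector Laplacian, so that the pressure drops out. As they point out, this commutation is lost for the no-slip condition. It is also lost when the viscosity varies. The pressure then acts instantaneously over long distances, and Davies' perturbation method is no longer available. We show here that the multiplier theorem nevertheless holds, with no loss in the order and in every dimension.

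We consider the system
$$
\partial_tu-\div(\mu(\cdot)\nabla u)+\nabla\pi=0\,,\qquad\div u=0\qquad\mbox{in }\Om\,,
$$
where $\Om\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain. The viscosity tensor $\mu(\cdot)$ is bounded, hermitian and elliptic, but merely measurable. The same spatial operator describes incompressible elastic composites. The \emph{Stokes operator} $A$ is associated in the space $L^2_\si(\Om)$ of solenoidal fields with the form
$$
\fa(u,v):=\int_\Om\mu(\cdot)\nabla u\cdot\overline{\nabla v}\,dx\qquad(u,v\in V).
$$
The choice $V=H^1_0(\Om,\C^d)\cap L^2_\si(\Om)$ gives the no-slip condition. Slip and mixed conditions are admitted as well (cf.\ Section 3). Put
\begin{equation}\label{qA}
q_A:=\sup\Bigl\{q\in[2,\infty)\,:\,\sup_{t>0}\|e^{-tA}\|_{L^q_\si\to L^q_\si}<\infty\Bigr\}\,.
\end{equation}
No multiplier theorem can hold for $p>q_A$. Our main result (cf.\ Theorem \ref{main}) says that $q_A\ge2d/(d-2)$ and that, with a fixed cut-off function $\om$,
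$$
\|F(A)\|_{L^p_\si\to L^p_\si}\le C\sup_{n\in\Z}\|\om F(2^n\cdot)\|_{C^s}
\qquad\mbox{if }2\le p<q_A\mbox{ and }s>d\Bigl|\frac1p-\frac12\Bigr|\,.
$$
Thus mere boundedness of the semigroup improves itself to a multiplier theorem of the Euclidean order. The Helmholtz projection need not be bounded on $L^p$ for this. Where it is bounded, the result carries over to the conjugate exponent. The threshold for $s$ cannot be lowered (cf.\ Theorem \ref{sharp}).

The literature on the no-slip Stokes operator deals with holomorphic functions of $A$. For constant viscosity, a bounded $H^\infty$-calculus is known on smooth domains (\cite{NS}). On Lipschitz domains, Z.\ Shen (\cite{Sh1}) proved resolvent estimates for $|1/p-1/2|<1/(2d)+\eps$, and P.C.\ Kunstmann and L.\ Weis (\cite{KW}) obtained the $H^\infty$-calculus in this range; see \cite{GT} for $d=2$. Resolvent estimates for all large $p$ are due to J.\ Geng and Z.\ Shen for $C^1$ domains and planar Lipschitz domains (\cite{GS1,GS2}), and to Z.\ Shen for Lipschitz domains in $\R^3$ (\cite{Sh2}). For measurable viscosity on the whole space, P.\ Tolksdorf (\cite{To}) and L.\ Haardt (\cite{Ha}) established the $H^\infty$-calculus for $|1/p-1/2|<1/d$ and $|1/p-1/2|<1/d+\eps$, respectively. None of these results covers compactly supported multipliers, Riesz means, or wave propagators.

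Our proof does not estimate the decay of the resolvent. We cut solenoidal fields off to cubes of side $r$ and estimate the commutator of the cut-off with $(1+h^2A)^{-1}$ for $h\le r$. For a local operator this commutator has size $h/r$, whereas for the Stokes operator we only get about $(h/r)^{1/2}$. However, the large part of the commutator has low frequency. The part that returns to wavelength $h$ gains the same factor a second time. In Section 2 we show that two such estimates suffice for a multiplier theorem. In Section 3 we verify them, using only two regularity properties of the scalar Neumann problem. This is why the viscosity may be rough and the dimension arbitrary.

\smallskip
We use the following conventions. Functions on $\Om$ are extended by zero to $\R^d$, while gradients of elements of $H^1(\Om)$ are taken in $\Om$. We write $\|\cdot\|_p$ for the norm of $L^p$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$, and $p'$ for the conjugate exponent. We put $2^*:=2d/(d-2)$, with $2^*:=\infty$ for $d=2$. A cube $Q$ has center $x_Q$, and $cQ$ is its concentric dilate. The symbols $\lesssim$ and $\cong$ hide constants that may depend on $\Om$, on the operator and on fixed exponents, but not on functions, points, cubes or scales.

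\section{A spectral multiplier theorem}

Fix $0\le\om\in C_c^\infty(1/4,1)$ with $\sum_{n\in\Z}\om(2^{-n}\la)=1$ for $\la>0$, and set
$$
\|F\|_{(s)}:=\sup_{n\in\Z}\|\om F(2^n\cdot)\|_{C^s}\,.
$$
By \cite[Theorem 5.4]{KU1}, generalized Gaussian $(p_0,p_0')$-estimates in dimension $d$ imply that $F(A)$ is bounded on $L^p$ if $p_0<p<p_0'$ and $\|F\|_{(s)}<\infty$ for some $s>d|1/p-1/2|$. In this section we reach a conclusion of this kind from different hypotheses.

Let $\Om\subset\R^d$ be bounded and open. Let $\cH\subset L^2(\Om,\C^d)$ be the range of a projection $\Pi$, not necessarily orthogonal, which is bounded on $L^q(\Om,\C^d)$ for all $q\in[2,\infty)$. Let $A\ge0$ be self-adjoint and invertible on $\cH$.

A \emph{scale} is a number $2^{-k}$ with $k\in\N_0$. The letters $h,r,\rho,R$ denote scales unless stated otherwise. We put
$$
T_h:=(1+h^2A)^{-1}\,,\qquad S_h:=I-T_h=h^2AT_h\,.
$$
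Let $\cD_r$ be the finite set of dyadic cubes of side $r$ that meet $\Om$, and let $\E_r$ be the operator of averaging over the dyadic cubes of side $r$. Given $\delta>0$, we measure a family of numbers $(c_Q)_{Q\in\cD_r}$ by
\begin{align*}
[c_Q]_{p,r}&:=r^{-d(\frac12-\frac1p)}\|(c_Q)\|_{\ell^p}&&(2\le p\le\infty),\\
[c_Q]^x_r&:=r^{-\frac d2}\max_Q\,(1+|x-x_Q|/r)^{-\delta}|c_Q|&&(x\in\R^d).
\end{align*}
An inequality written with $[\,\cdot\,]_r$ is meant to hold for each of these norms, uniformly in $x$. The norm of a function $u$ is that of the family $(\|u\|_{L^2(Q)})_Q$. Replacing $Q$ by a fixed multiple $cQ$, $c\ge1$, gives an equivalent norm. Since $[u]_{p,r}=\|(\E_r|u|^2)^{1/2}\|_p$, we have $[u]_{p,r}\le\|u\|_p$ and
\begin{equation}\label{scales}
[u]_{p,R}\le[u]_{p,r}\le(R/r)^{d(\frac12-\frac1p)}[u]_{p,R}\quad(r\le R)\,,\qquad[u]_{p,1}\cong\|u\|_2\,.
\end{equation}

\begin{definition}\label{loc}
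Let $0<\ga\le1/2$. We call $A$ \emph{localizable of order $\ga$} if there are $\delta>0$, a self-adjoint operator $\wt A\ge0$ on a Hilbert space $\wt\cH$, and linear maps $J_Q\colon\cH\to\wt\cH$, $Q\in\bigcup_r\cD_r$, with the following two properties. First, for all $u\in\cH$,
\begin{equation}\label{L1}
\|u\|_{L^2(Q)}\lesssim\|J_Qu\|\lesssim\|u\|_{L^2(2Q)}\,.
\end{equation}
Second, let $\wt S_h:=h^2\wt A(1+h^2\wt A)^{-1}$ and $C_{Q,h}:=J_QS_h-\wt S_hJ_Q$. Then, for all $u\in\cH$ and $h\le r$,
\begin{equation}\label{L2}
\bigl[\|C_{Q,h}u\|\bigr]_r\lesssim(h/r)^\ga[u]_r\,,\qquad
\bigl[\|\wt S_hC_{Q,h}u\|\bigr]_r\lesssim(h/r)^{2\ga}[u]_r\,.
\end{equation}
\end{definition}

\begin{theorem}\label{abstract}
Let $A$ be localizable of order $\ga$ and $2<p<\infty$. Assume that there are $N\in\N$ and $\eta>0$ such that
\begin{equation}\label{smooth}
\|(I-\E_\rho)T_h^Nu\|_p\lesssim(\rho/h)^\eta[u]_{p,h}\qquad(u\in\cH,\ \rho\le h).
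\end{equation}
If $s>\frac d{2\ga}\bigl(\frac12-\frac1p\bigr)$, then $\|F(A)f\|_p\lesssim\|F\|_{(s)}\|f\|_p$ for all $F\colon(0,\infty)\to\C$ with $\|F\|_{(s)}<\infty$ and all $f\in\cH\cap L^p$.
\end{theorem}

\begin{remark}
(1) The use of commutators in the spaces $\ell^p(L^2)$ goes back to A.\ Jensen and S.\ Nakamura (\cite{JN}); see also \cite{COSY,DN}. These works need more than $d/2$ iterated commutators with multiplication operators. Here only a first commutator appears.

(2) The passage from exponentials to trigonometric polynomials in Lemma \ref{prop} is borrowed from the theory of operator Lipschitz functions (cf.\ \cite{AP}). The summation over scales by means of the sharp maximal function follows an idea of A.\ Seeger (\cite{Se}).
\end{remark}

For the rest of this section we adopt the hypotheses of Theorem \ref{abstract}. We write $\theta:=1/2-1/p$, fix $\beta\in(0,2\ga)$ with $\beta s>d\theta$, and put $\kappa:=\ga-\beta/2$. From $J_QS_h=\wt S_hJ_Q+C_{Q,h}$ we see that
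\begin{equation}\label{Sbdd}
[S_hu]_r+[T_hu]_r\lesssim[u]_r\qquad(u\in\cH,\ h\le r).
\end{equation}
The first lemma is our substitute for finite propagation speed.

\begin{lemma}\label{prop}
There is $m\in\N$ with the following property. If $h\le r$, if $G$ is a trigonometric polynomial of degree at most $(r/h)^\beta$, and if $H(x):=x^mG(x)$, then
$$
\bigl[\|J_QH(S_h)u-H(\wt S_h)J_Qu\|\bigr]_{p,r}\lesssim(h/r)^\kappa\|G\|_\infty[u]_{p,r}\qquad(u\in\cH).
$$
\end{lemma}

\begin{proof}
We drop the index $h$ and put $\eps:=(h/r)^\ga$ and $t:=(r/h)^\beta$. Then $\eps\le\eps t^{1/2}=(h/r)^\kappa$. Define
$$
M_k:=\sup\bigl\{[e^{i\tau S}S^ku]_{p,r}\,:\,|\tau|\le t,\ u\in\cH,\ [u]_{p,r}\le1\bigr\}\,.
$$
For every cube $Q$, Duhamel's formula reads
\begin{equation}\label{duh}
J_Qe^{i\tau S}=e^{i\tau\wt S}J_Q+i\int_0^\tau e^{i(\tau-\xi)\wt S}C_Qe^{i\xi S}\,d\xi\,.
\end{equation}
Let $R:=\min\{1,r^2/h\}$. We claim that $[e^{i\tau S}u]_{p,R}\lesssim[u]_{p,R}$ for $|\tau|\le t$. If $R=1$, this follows from unitarity. Otherwise $t(h/R)^\ga=t\eps^2\le1$, and it follows from \eqref{duh}, \eqref{L1}, the first estimate in \eqref{L2}, and Gronwall's lemma. By \eqref{scales} we obtain the crude bound $M_0\lesssim(r/h)^{d/2}$.

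Applying $\wt S$ to \eqref{duh} gives
\begin{equation}\label{duh2}
J_QSe^{i\tau S}v-\wt Se^{i\tau\wt S}J_Qv
=C_Qe^{i\tau S}v+i\int_0^\tau e^{i(\tau-\xi)\wt S}\,\wt SC_Qe^{i\xi S}v\,d\xi\,.
\end{equation}
We take $Q\in\cD_r$ and $v=S^ku$. Both parts of \eqref{L2}, together with \eqref{L1} and \eqref{Sbdd}, yield for each fixed $k$
$$
M_{k+1}\lesssim1+(\eps+t\eps^2)M_k\lesssim1+(h/r)^\kappa M_k\,.
$$
Hence $M_{m-1}\lesssim1$ if we fix $m\ge1+d/(2\kappa)$.

Now let $G(x)=\sum_{|n|\le t}c_ne^{inx}$ with $\|G\|_\infty\le1$, and let $[u]_{p,r}\le1$ and $v:=S^{m-1}u$. Summing \eqref{duh2} over $\tau=n$ with the coefficients $c_n$, we get
$$
J_QH(S)u-\wt SG(\wt S)J_Qv=C_QG(S)v+i\int_{-t}^tG_\xi(\wt S)\,\wt SC_Qe^{i\xi S}v\,d\xi\,.
$$
Here $G_\xi(x):=\sum_{n>\xi}c_ne^{i(n-\xi)x}$ for $\xi>0$, and $G_\xi(x):=-\sum_{n<\xi}c_ne^{i(n-\xi)x}$ for $\xi<0$. The $L^1$-bound for the Dirichlet kernel gives $\|G_\xi\|_\infty\lesssim\log(2t)$, and Parseval's identity gives $[G(S)v]_{p,r}\le M_{m-1}\sum|c_n|\lesssim t^{1/2}$. So the norm $[\,\cdot\,]_{p,r}$ of the right-hand side is
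$$
\lesssim\eps t^{1/2}+\eps^2t\log(2t)\lesssim(h/r)^\kappa\,.
$$
Finally, $J_Qv-\wt S^{m-1}J_Qu=\sum_{k=0}^{m-2}\wt S^{m-2-k}C_QS^ku$ has norm $\lesssim\eps$.
\end{proof}

\begin{lemma}\label{single}
Let $G\in C^s(\R)$ be $2\pi$-periodic and $H(x):=x^mG(x)$. Put $\eta_1:=\min\{\kappa,\beta s-d\theta\}$. Then, for $u\in\cH$ and $h\le r$,
\begin{align}
[H(S_h)u]_{p,h}&\lesssim\|G\|_{C^s}[u]_{p,h}\,,\label{single1}\\
\bigl[\|J_QH(S_h)u-H(\wt S_h)J_Qu\|\bigr]_{p,r}&\lesssim(h/r)^{\eta_1}\|G\|_{C^s}[u]_{p,h}\,.\label{single2}
\end{align}
\end{lemma}

\begin{proof}
Let $\|G\|_{C^s}\le1$. By Jackson's theorem $G=\sum_{j\ge0}G_j$, where $G_j$ is a trigonometric polynomial of degree at most $2^{j\beta}$ with $\|G_j\|_\infty\lesssim2^{-j\beta s}$. Let $H_j(x):=x^mG_j(x)$ and $R:=\min\{1,2^jh\}$. Then
$$
[H_j(S_h)u]_{p,R}\lesssim2^{-j\beta s}[u]_{p,R}\,,
$$
by Lemma \ref{prop} and \eqref{L1} if $R<1$, and by the spectral theorem if $R=1$. In view of \eqref{scales},
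\begin{equation}\label{pieces}
[H_j(S_h)u]_{p,h}\lesssim2^{-j(\beta s-d\theta)}[u]_{p,h}\,.
\end{equation}
Summation gives \eqref{single1}. For \eqref{single2}, write $r=2^lh$ and apply Lemma \ref{prop} to $\sum_{j\le l}G_j$. For $j>l$, estimate $J_QH_j(S_h)u$ by \eqref{pieces} and $H_j(\wt S_h)J_Qu$ by the spectral theorem, using \eqref{L1} and \eqref{scales} in both cases.
\end{proof}

For $f\in\cH$ and $k\in\N_0$ put $f_k:=S_{2^{-k}}T_{2^{-k}}f$, and define
$$
\cC f(x):=\sup_r\,\sup_{x\in Q\in\cD_r}\Bigl(|Q|^{-1}\sum_{2^{-k}\le r}\|J_Qf_k\|^2\Bigr)^{1/2}.
$$
Let $\cM$ be the Hardy--Littlewood maximal operator, and let $g^\#:=\sup_r\E_r|g-\E_rg|$. We shall use the local dyadic Fefferman--Stein inequality
\begin{equation}\label{FS}
\|g\|_q\lesssim\|g^\#\|_q+\|g\|_1\qquad(1<q<\infty),
\end{equation}
which holds for integrable $g$ supported in the union of the cubes in $\cD_1$.

\begin{lemma}\label{square}
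For $f\in\cH\cap L^p$ one has
$$
\|\cC f\|_p+\Bigl(\sum_{k\ge0}[f_k]_{p,2^{-k}}^p\Bigr)^{1/p}\lesssim\|f\|_p\,.
$$
\end{lemma}

\begin{proof}
The spectral theorem gives $\sum_k\|f_k\|_2^2\lesssim\|f\|_2^2$, and \eqref{L1} gives $(\cC f)^2\lesssim\cM(\sum_k|f_k|^2)$. Thus the sublinear operator $\cC\Pi$ is of weak type $(2,2)$.

Let $x\in Q\in\cD_r$ and $h=2^{-k}\le r$. Then
$$
J_Qf_k=\wt S_h(I-\wt S_h)J_Qf+\bigl(C_{Q,h}T_hf-\wt S_hC_{Q,h}f\bigr)\,.
$$
The squared norms of the first terms sum over $k$ to $\lesssim\|J_Qf\|^2$. By \eqref{L2} and \eqref{Sbdd}, the bracket has norm $\lesssim(h/r)^\ga|Q|^{1/2}[f]^x_r$. With $p_1:=\max\{2,d/\delta\}$, H\"older's inequality now shows that
$$
\cC f(x)\lesssim\sup_r\,[f]^x_r\lesssim\bigl(\cM(|f|^{p_1})(x)\bigr)^{1/p_1}.
$$
So $\cC\Pi$ is bounded on $L^q$ for $p_1<q<\infty$. By Marcinkiewicz interpolation it is bounded on $L^p$.

Next put $g:=\sum_k\E_{2^{-k}}|f_k|^2$. On a dyadic cube of side $r$, the terms with $2^{-k}>r$ are constant. By \eqref{L1}, the mean of the remaining sum is $\lesssim(\cC f)^2$ at each point of the cube. Hence $g^\#\lesssim(\cC f)^2$, and \eqref{FS} gives $\|g\|_{p/2}\lesssim\|f\|_p^2$. It remains to note that $\sum_k[f_k]_{p,2^{-k}}^p\le\|g\|_{p/2}^{p/2}$.
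\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $\|F\|_{(s)}\le1$. We may assume $\eta\le\eta_1$. Since $A$ is invertible, on its spectrum we can write $F=\sum_{k\ge0}F_k(4^{-k}\cdot)$, where the $F_k$ are bounded in $C^s$ and supported in a fixed compact subset of $(0,\infty)$. In the variable $x=\la/(1+\la)$ we factorize
$$
F_k(\la)=H_k(x)\,x(1-x)\,,\qquad H_k(x)=(1-x)^Nx^mG_k(x)\,.
$$
The functions $G_k$ and $(1-x)^NG_k$ are bounded in $C^s$ and compactly supported in $(0,1)$. So Lemma \ref{single} applies to their periodic extensions. We have
$$
u:=F(A)f=\sum_{k\ge0}u_k\,,\qquad u_k:=H_k(S_{2^{-k}})f_k\,,
$$
with convergence in $L^2$. For $Q\in\cD_{2^{-n}}$ put
$$
e(Q,k):=\begin{cases}
\|(I-\E_{2^{-n}})u_k\|_{L^2(Q)}&\mbox{if }0\le k\le n\,,\\
\|J_Qu_k-H_k(\wt S_{2^{-k}})J_Qf_k\|&\mbox{if }k>n\,,
\end{cases}
$$
and $e(Q,k):=0$ if $k<0$. By \eqref{smooth} and \eqref{single1} in the first case, and by \eqref{single2} in the second,
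\begin{equation}\label{errors}
[e(Q,k)]_{p,2^{-n}}\lesssim2^{-\eta|k-n|}[f_k]_{p,2^{-k}}\,.
\end{equation}
The operators $H_k(\wt S_{2^{-k}})$ are uniformly bounded functions of $\wt A$ whose supports have bounded overlap. Therefore, for $x\in Q\in\cD_{2^{-n}}$,
$$
\Bigl\|\sum_{k>n}H_k(\wt S_{2^{-k}})J_Qf_k\Bigr\|\lesssim|Q|^{1/2}\cC f(x)\,.
$$
Applying \eqref{L1} to $\sum_{k>n}u_k$, we obtain
$$
\|u-\E_{2^{-n}}u\|_{L^2(Q)}\lesssim|Q|^{1/2}\cC f(x)+\sum_ke(Q,k)\,.
$$
We substitute $k=n+j$ and bound the supremum over the cubes by an $\ell^p$-sum. This gives
$$
u^\#\lesssim\cC f+\sum_{j\in\Z}\Bigl(\sum_{n\ge0}\,\sum_{Q\in\cD_{2^{-n}}}|Q|^{-p/2}e(Q,n+j)^p\,\cf_Q\Bigr)^{1/p}.
$$
By \eqref{errors} and Lemma \ref{square}, the $j$-th term has $L^p$-norm $\lesssim2^{-\eta|j|}\|f\|_p$. Since $\|u\|_1\lesssim\|f\|_2\lesssim\|f\|_p$, the assertion follows from \eqref{FS}.
\end{proof}

\section{The Stokes operator with measurable viscosity}

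From now on $\Om$ is a bounded Lipschitz domain in $\R^d$, $d\ge2$. That is, $\Om$ is connected and lies locally, in suitable coordinates, above the graph of a Lipschitz function. For $1<p<\infty$ let $L^p_\si(\Om)$ consist of those $u\in L^p(\Om,\C^d)$ whose extension by zero is divergence-free on $\R^d$. The solenoidal test fields $C^\infty_{c,\si}(\Om)$ are dense in this space. Let $\P$ be the orthogonal projection of $L^2(\R^d,\C^d)$ onto $L^2_\si(\Om)$. On $\Om$, the difference $u-\P u$ is the gradient of a function in $H^1(\Om)$.

Fix a closed subspace $W$ with $H^1_0(\Om,\C^d)\subset W\subset H^1(\Om,\C^d)$ that is invariant under multiplication by functions in $C_c^\infty(\R^d)$, and put $V:=W\cap L^2_\si(\Om)$. Let $\mu(\cdot)$ be a bounded measurable function on $\Om$ whose values are hermitian linear maps on $\C^{d\times d}$. We assume that the form $\fa$ from the introduction satisfies, for some $c_0>0$,
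\begin{equation}\label{coercive}
\fa(u,u)\ge c_0\|u\|_{H^1(\Om)}^2\qquad(u\in V).
\end{equation}
The associated \emph{Stokes operator} $A$ is self-adjoint and invertible on $\cH:=L^2_\si(\Om)$.

The standard example is $\mu(x)\xi=\mu_0(x)(\xi+\xi^T)$ with a measurable function $\mu_0\cong1$. Here $W=H^1_0$ gives the no-slip condition and $W=H^1$ gives perfect slip. Mixed conditions arise from the fields that vanish on a part of $\partial\Om$. By Korn's inequality, \eqref{coercive} holds as soon as $V$ contains no non-zero rigid motion.

We need three known results. To state them, let
$$
\|u\|_{H^a_r}:=\|(1-r^2\Delta)^{a/2}u\|_{L^2(\R^d)}\qquad(a\in\R).
$$

\begin{fact}[{\cite[Section 3]{CM}}]\label{Bog}
Let $D$ be a bounded domain that is star-shaped with respect to a ball $B$, and let $\vartheta\in C_c^\infty(B)$ have integral one. Bogovski\u{\i}'s integral operator $\cB$, which depends only on $\vartheta$, is a pseudodifferential operator of order $-1$. For each $a\in\R$ it maps the elements of $H^a(\R^d)$ supported in $\overline D$ boundedly to elements of $H^{a+1}(\R^d,\C^d)$ supported in $\overline D$. Moreover, $\div\cB g=g-\langle g,1\rangle\vartheta$.
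\end{fact}

\begin{fact}[{\cite{FMM,DM,MM,Sa}}]\label{Helm}
For $0\le a<1/2$, multiplication by $\cf_\Om$ and the projection $\P$ are bounded on $H^a(\R^d,\C^d)$.
\end{fact}

The assertion on $\P$ expresses the $H^{1+a}$-regularity of the Neumann problem for the Laplacian. Since $\|u\|_{H^a_r}\cong\|u\|_2+r^a\|u\|_{H^a}$, both operators are bounded on $H^a_r$ uniformly in the scale $r$. With the help of Stein's extension operator one also gets
\begin{equation}\label{zeroext}
\|\cf_\Om y\|_{H^a_r}\lesssim\|y\|_{L^2(\Om)}+r\|\nabla y\|_{L^2(\Om)}\qquad(y\in H^1(\Om),\ 0\le a<1/2).
\end{equation}

\begin{fact}\label{DG}
There is $\al\in(0,1/2)$ with the following property. Let $x\in\Om$, let $0<t\le t'$, and let $\psi\in H^1(\Om)$ satisfy $\int_\Om\nabla\psi\cdot\nabla\zeta=0$ for all $\zeta\in C_c^\infty(B(x,t'))$. Then
$$
\|\nabla\psi\|_{L^2(\Om\cap B(x,t))}\lesssim(t/t')^{\frac d2-1+\al}\|\nabla\psi\|_{L^2(\Om)}\,.
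$$
\end{fact}

This is De Giorgi's theorem (\cite[Chapter 8]{GiTr}) combined with the inequalities of Caccioppoli and Poincar\'e. Near the boundary it is applied after flattening and even reflection.

\smallskip
We now construct the localization maps. A dilation of $\Om$ by a power of $2$ multiplies $A$ by a power of $4$, which affects neither \eqref{qA} nor $\|F\|_{(s)}$. After such a dilation there is $\La\ge3$ such that for each $Q\in\cD_r$ one finds a domain $\Om_Q$ with
$$
\Om\cap3Q\subset\Om_Q\subset\Om\cap\La Q
$$
which is star-shaped with respect to a ball of radius $r/\La$. Indeed, one takes the open cube $3Q$ if it lies in $\Om$, and the part of $\Om$ in a coordinate cylinder otherwise. Let $\cB_Q$ be the operator from Fact \ref{Bog} for $\Om_Q$, where the functions $\vartheta_Q$ are translates and normalized dilates of a single function.

Choose translates and dilates $\phi_Q\in C_c^\infty(2Q)$ and $\chi_Q\in C_c^\infty(3\La Q)$ of two fixed functions with values in $[0,1]$, such that $\phi_Q=1$ on $\frac32Q$ and $\chi_Q=1$ on $2\La Q$. For $u\in L^2_\si(\Om)$ and $Q\in\cD_r$ define
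$$
b_Qu:=\cB_Q(\nabla\phi_Q\cdot u)\,,\qquad\Phi_Qu:=\phi_Qu-b_Qu\,,\qquad\nu_Q(u):=\|\chi_Qu\|_{H^{-1/2}_r}\,.
$$
The field $b_Qu$ belongs to $H^1_0(\Om,\C^d)$ and vanishes outside $\La Q$. As $\nabla\phi_Q\cdot u$ has integral zero, $\Phi_Q$ maps $L^2_\si(\Om)$ into itself and $V$ into itself. By Fact \ref{Bog} and scaling, $\|b_Qu\|_{H^{1/2}_r}\lesssim\nu_Q(u)$, and we have
\begin{gather}
\|b_Qu\|_2+r\|\nabla b_Qu\|_2\lesssim\|u\|_{L^2(2Q)}\,,\label{b1}\\
\|b_Qu\|_2\lesssim\nu_Q(u)\le\|u\|_2\,,\qquad|\langle b_Qu,v\rangle|\lesssim\nu_Q(u)\,\nu_Q(v)\label{b2}
\end{gather}
for all $u,v\in L^2_\si(\Om)$.

The operators $\cB_Q$ also provide the projection required in Section 2. Take functions $\zeta_Q\in C_c^\infty(2Q)$, $Q\in\cD_1$, whose sum is one near $\overline\Om$. Fix $Q_0\in\cD_1$ and fields $Z_Q\in C_c^\infty(\Om,\C^d)$ with $\div Z_Q=\vartheta_Q-\vartheta_{Q_0}$. With the divergence taken on $\R^d$, put
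$$
\Pi u:=u-\sum_{Q\in\cD_1}\bigl(\cB_Q(\zeta_Q\div u)+\langle\div u,\zeta_Q\rangle Z_Q\bigr)\,.
$$
Then $\Pi$ projects $L^2(\Om,\C^d)$ onto $L^2_\si(\Om)$. Moreover, $I-\Pi$ is a pseudodifferential operator of order zero on $\R^d$ with compactly supported kernel. In particular, $\Pi$ is a Calder\'on--Zygmund operator and is bounded on $L^q$ for $1<q<\infty$.

\begin{theorem}\label{Stokesloc}
The Stokes operator is localizable of order $\ga$ for every $\ga\in(1/2-\al,1/2)$. In addition,
\begin{equation}\label{cacc}
\bigl[\,|T_hu|+h|\nabla T_hu|\,\bigr]_r\lesssim[u]_r\qquad(u\in L^2_\si(\Om),\ h\le r).
\end{equation}
\end{theorem}

\begin{proof}
Fix $0<\delta<\al+\ga-1/2$. We take
$$
\wt\cH:=L^2_\si(\Om)\oplus L^2(\Om,\C^d)\,,\qquad\wt A:=A\oplus0\,,\qquad J_Qu:=(\Phi_Qu,b_Qu)\,.
$$
Since $u=\Phi_Qu+b_Qu$ on $Q$, \eqref{L1} follows from \eqref{b1}. The first three steps below show that $\nu_Q(S_hu)$ is small. The last two reduce \eqref{L2} and \eqref{cacc} to this fact. Throughout, $h\le r$ and $Q\in\cD_r$.

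\smallskip
{\bf Step 1:} We construct linear maps $R_h\colon L^2_\si(\Om)\to C^\infty_{c,\si}(\Om)$ such that
\begin{equation}\label{moll}
|v-R_hv|+h|\nabla R_hv|\lesssim D_hv\quad\mbox{a.e.\ in }\Om\,,
\end{equation}
where, for $x\in\Om$,
$$
D_hv(x):=h^{-d}\int_{B(x,h/8)}|v(x')-v(x)|\,dx'+h|v(x)|\,.
$$
We use a mollifier of the type studied in \cite{EG}. Patch together the outward directions of the boundary charts and multiply the result by a small constant. This yields $X\in C_c^\infty(\R^d,\R^d)$ and $c>0$ such that $\|X\|_\infty+c\le1/8$ and such that $B(x+hX(x),2ch)$ misses $\Om$ whenever $x\notin\Om$. Let $\varrho_{ch}$ be a standard mollifier of radius $ch$, and put
$$
R_hv(x):=\operatorname{adj}\bigl(I+hDX(x)\bigr)\,(\varrho_{ch}*v)\bigl(x+hX(x)\bigr)\,,
$$
where $\operatorname{adj}$ denotes the adjugate matrix. This field vanishes near $\R^d\setminus\Om$, and it is divergence-free by Piola's identity. The matrix factor is $I+O(h)$ in $C^1$, so \eqref{moll} follows on subtracting the constant $v(x)$ under the convolution.

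For $y\in H^\ga(\R^d,\C^d)$ let
$$
\cG y(x):=\Bigl(\int_{\R^d}\frac{|y(x')-y(x)|^2}{|x'-x|^{d+2\ga}}\,dx'\Bigr)^{1/2}+|y(x)|\,.
$$
Then $\|\cG y\|_2\lesssim\rho^{-\ga}\|y\|_{H^\ga_\rho}$ for every scale $\rho$. For $t>0$, the mean of $|y-y(x)|$ over $B(x,t)$ is $\lesssim t^\ga\cG y(x)$. Together with Fact \ref{Helm}, this gives
\begin{equation}\label{global}
\|D_h\P\varphi\|_2\lesssim(h/r)^\ga\|\varphi\|_{H^\ga_r}\,.
\end{equation}

\smallskip
{\bf Step 2:} Let $\varphi$ be supported in $3\La Q$ with $\|\varphi\|_{H^\ga_r}\le1$, and let $v:=\P\varphi$. We claim that
\begin{equation}\label{ellone}
\sum_{Q'\in\cD_r}\bigl(1+|x_Q-x_{Q'}|/r\bigr)^\delta\,\|D_hv\|_{L^2(Q')}\lesssim(h/r)^\ga\,.
\end{equation}

Put $K:=10\La\sqrt d+\operatorname{diam}\Om$. There are boundedly many $Q'$ with $|x_Q-x_{Q'}|<Kr$, and \eqref{global} takes care of them. For any other $Q'$ there is a scale $\rho\ge r$ with $K\rho\le|x_Q-x_{Q'}|<2K\rho$. Let $P\in\cD_\rho$ be the cube containing $Q'$. For each $\rho$, only boundedly many cubes $P$ arise in this way. By the choice of $\delta$, it suffices to prove for each of them that
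\begin{equation}\label{onP}
\sum_{Q'\subset P}\|D_hv\|_{L^2(Q')}\lesssim(h/r)^\ga(r/\rho)^{\al+\ga-\frac12}\,.
\end{equation}

Pick $x_0\in Q\cap\Om$. The ball $B(x_0,K\rho/2)$ contains $3\La Q$ and misses $\La P$. If $f\in L^2$ is supported in $\Om\cap\La P$, then $\P f=f-\nabla\psi$ on $\Om$, where $\psi$ satisfies the hypothesis of Fact \ref{DG} in this ball and $\|\nabla\psi\|_2\le\|f\|_2$. Since $|\langle v,f\rangle|=|\langle\varphi,\P f\rangle|\le\|\nabla\psi\|_{L^2(\Om\cap3\La Q)}$, duality gives
\begin{equation}\label{decay}
\|v\|_{L^2(\La P)}\lesssim(r/\rho)^{\frac d2-1+\al}\,.
\end{equation}

As $\varphi$ vanishes on $\Om_P$, we have $v=\nabla\pi$ there, with a harmonic function $\pi$ of mean zero. Poincar\'e's inequality gives $\|\pi\|_{L^2(\Om_P)}\lesssim\rho\|v\|_{L^2(\La P)}$. Put $y:=\phi_Pv$. On $\Om$ we have $y=\nabla(\phi_P\pi)-\pi\nabla\phi_P$, while $y-b_Pv$ is solenoidal. Hence
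$$
y=b_Pv+\P(y-b_Pv)=b_Pv-\P\bigl(\cf_\Om\pi\nabla\phi_P+b_Pv\bigr)\,.
$$
Fact \ref{Helm}, \eqref{zeroext} and \eqref{b1} imply $\|y\|_{H^\ga_\rho}\lesssim\|v\|_{L^2(\La P)}$. By \eqref{decay},
\begin{equation}\label{Gy}
\|\cG y\|_2\lesssim\rho^{-\ga}(r/\rho)^{\frac d2-1+\al}\,.
\end{equation}

Let $x\in P\cap\Om$ and $\ell(x):=\min\{\dist(x,\partial\Om),\rho\}$. Since $y=v$ on $B(x,\rho/4)$, we have $D_hv(x)\lesssim h^\ga\cG y(x)$. If $\ell(x)\ge h$, we use that $v$ is harmonic in $B(x,\ell(x)/4)$. The interior gradient estimate then gives $D_hv(x)\lesssim h\,\ell(x)^{\ga-1}\cG y(x)$. As $h\le r$, in both cases
$$
D_hv(x)\lesssim h^\ga\bigl(1+\ell(x)/r\bigr)^{\ga-1}\cG y(x)\,.
$$
Because $\partial\Om$ is Lipschitz, the number of cubes $Q'\subset P$ that contain a point with $\ell\le2^jr$ is $\lesssim2^j(\rho/r)^{d-1}$ for $j\ge0$. Since $2\ga-2<-1$, it follows that
$$
\sum_{Q'\subset P}\ \sup_{Q'\cap\Om}\,(1+\ell/r)^{2\ga-2}\lesssim(\rho/r)^{d-1}\,.
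$$
By the Cauchy--Schwarz inequality, the left-hand side of \eqref{onP} is therefore $\lesssim h^\ga(\rho/r)^{(d-1)/2}\|\cG y\|_2$. Now \eqref{Gy} yields \eqref{onP}.

\smallskip
{\bf Step 3:} For $u\in L^2_\si(\Om)$ we write from now on
$$
w:=T_hu\,,\qquad g:=S_hu=u-w=h^2Aw\,,\qquad U:=|u|+|w|+h|\nabla w|\,.
$$
We claim that
\begin{equation}\label{negative}
[\nu_Q(g)]_r\lesssim(h/r)^\ga[U]_r\,.
\end{equation}

For each $Q\in\cD_r$ choose $y_Q$ with $\|y_Q\|_{H^{1/2}_r}\le1$ and $\nu_Q(g)=\langle g,\chi_Qy_Q\rangle$, and put $v_Q:=\P(\chi_Qy_Q)$. Since $g$ is solenoidal and $R_hv_Q\in V$,
$$
\nu_Q(g)=\langle g,v_Q-R_hv_Q\rangle+h^2\fa(w,R_hv_Q)=\langle\Gamma,k_Q\rangle\,,
$$
where $\Gamma:=(g,h\mu\nabla w)$ and $k_Q:=(v_Q-R_hv_Q,\,h\nabla R_hv_Q)$. Note that $|\Gamma|\lesssim U$. We keep the $k_Q$ fixed and show that
\begin{equation}\label{linear}
[\langle\Gamma,k_Q\rangle]_r\lesssim(h/r)^\ga[\Gamma]_r
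\end{equation}
for \emph{all} $\Gamma\in L^2(\Om,\C^d\oplus\C^{d\times d})$.

For the norms $[\,\cdot\,]_{\infty,r}$ and $[\,\cdot\,]^x_r$, this follows from \eqref{moll}, \eqref{ellone} and the inequality
$$
1+|x-x_{Q'}|/r\le(1+|x-x_Q|/r)(1+|x_Q-x_{Q'}|/r)\,.
$$
Next, the supports of the $\chi_Q$ have bounded overlap. So $(z_Q)\mapsto\sum\chi_Qz_Q$ is bounded from $\ell^2(H^a_r)$ to $H^a_r$ for $a=0,1$, and hence for $a=\ga$. The linearity of $R_h\P$, \eqref{moll} and \eqref{global} then give
$$
\Bigl\|\sum_Qc_Qk_Q\Bigr\|_2\lesssim(h/r)^\ga\Bigl\|\sum_Qc_Q\chi_Qy_Q\Bigr\|_{H^\ga_r}\lesssim(h/r)^\ga\|(c_Q)\|_{\ell^2}\,.
$$
By duality this is \eqref{linear} for $[\,\cdot\,]_{2,r}$. Interpolation between $\ell^2(L^2)$ and $\ell^\infty(L^2)$ completes the proof of \eqref{linear}, and thus of \eqref{negative}.

By \eqref{coercive} we have $\|U\|_2\lesssim\|u\|_2$. So the case $p=2$ of \eqref{negative} contains the estimate
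\begin{equation}\label{negative2}
\nu_Q(S_hv)\lesssim(h/r)^\ga\|v\|_2\qquad(v\in L^2_\si(\Om)).
\end{equation}

\smallskip
{\bf Step 4:} We derive an identity for the commutator and prove \eqref{cacc}. Let $\|z\|_E:=\|z\|_2+h\|\nabla z\|_2$. For $z\in V$ define
$$
\fc_Q(z):=\langle\Phi_Qw,z\rangle+h^2\fa(\Phi_Qw,z)-\langle\Phi_Qu,z\rangle\,.
$$
We have $u-w=g$ and, as $\Phi_Qz\in V$, also $h^2\fa(w,\Phi_Qz)=\langle g,\Phi_Qz\rangle$. Since $\phi_Q$ is real,
$$
\fc_Q(z)=h^2\bigl(\fa(\Phi_Qw,z)-\fa(w,\Phi_Qz)\bigr)+\langle b_Qg,z\rangle-\langle g,b_Qz\rangle\,.
$$
The function $\nabla\Phi_Qz-\phi_Q\nabla z$ vanishes outside $\La Q$, and by \eqref{b1} its $L^2$-norm is $\lesssim r^{-1}\|z\|_{L^2(2Q)}$. The same holds for $w$. The terms containing $\phi_Q\,\mu\nabla w\cdot\overline{\nabla z}$ cancel. With \eqref{b2} we arrive at
\begin{equation}\label{commform}
|\fc_Q(z)|\lesssim(h/r)\,\|U\|_{L^2(\La Q)}\|z\|_E+\nu_Q(g)\,\nu_Q(z)\,.
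\end{equation}
The choice $z=\Phi_Qw$ and \eqref{coercive} lead to
$$
\|\Phi_Qw\|_E\lesssim\|u\|_{L^2(2Q)}+(h/r)\|U\|_{L^2(\La Q)}+\nu_Q(g)\,.
$$
The same bound holds for $\|b_Qw\|_E$. To see this, use \eqref{b1} for the gradient, and $b_Qw=b_Qu-b_Qg$ together with \eqref{b1} and \eqref{b2} for the $L^2$-norm. As $w=\Phi_Qw+b_Qw$ on $Q$, \eqref{negative} gives
$$
[U]_r\le C[u]_r+C(h/r)^\ga[U]_r\,.
$$
These norms are finite. Hence there is a power $L$ of $2$ such that $[U]_r\lesssim[u]_r$ whenever $r\ge Lh$.

Now let $h\le r<Lh$. If $Lr\le1$, we apply what we have just proved at the scale $Lr$, where the corresponding norm is equivalent. If $Lr>1$, each norm $[\,\cdot\,]_r$ is uniformly equivalent to a multiple of the $L^2$-norm, and we use $\|U\|_2\lesssim\|u\|_2$. Thus $[U]_r\lesssim[u]_r$ for all $h\le r$, which is \eqref{cacc}.

\smallskip
{\bf Step 5:} We prove \eqref{L2}. With $d_Q:=T_h\Phi_Qu-\Phi_Qw$ we have
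$$
C_{Q,h}u=(d_Q,b_Qg)\,,\qquad\wt S_hC_{Q,h}u=(S_hd_Q,0)\,.
$$
For $v\in L^2_\si(\Om)$ one has $\langle d_Q,v\rangle=-\fc_Q(T_hv)$ and $\|T_hv\|_E\lesssim\|v\|_2$. So \eqref{commform} and \eqref{b2} give
$$
\|C_{Q,h}u\|\lesssim(h/r)\|U\|_{L^2(\La Q)}+\nu_Q(g)\,.
$$
Likewise $\langle S_hd_Q,v\rangle=-\fc_Q(S_hT_hv)$. Here \eqref{negative2} applies to the factor $\nu_Q(S_hT_hv)$ in \eqref{commform}, and we get
$$
\|\wt S_hC_{Q,h}u\|\lesssim(h/r)\|U\|_{L^2(\La Q)}+(h/r)^\ga\nu_Q(g)\,.
$$
Since $2\ga<1$, both estimates in \eqref{L2} follow from \eqref{negative} and \eqref{cacc}.
\end{proof}

Cutting off on a scale much larger than the wavelength and absorbing the error, as in Step 4, is also the strategy of the $L^\infty$-estimates in \cite{AGH,GS2,Sh2}. What makes non-holomorphic multipliers of the optimal order accessible is the second factor $(h/r)^\ga$ in Step 5.

Theorem \ref{Stokesloc} places no restriction on $p$. The range of exponents is decided by the local smoothing property \eqref{smooth} alone.

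\begin{lemma}\label{smoothing}
The Stokes operator satisfies \eqref{smooth} for $2<p<\max\{2^*,q_A\}$.
\end{lemma}

\begin{proof}
Let $Y_{p,a}$ be the space of fields on the union of the cubes in $\cD_h$, with the norm
$$
\Bigl(\sum_{Q\in\cD_h}|Q|\,\bigl(|Q|^{-1/a}\|u\|_{L^a(Q)}\bigr)^p\Bigr)^{1/p}.
$$
This norm increases with $a$. It equals $[u]_{p,h}$ for $a=2$ and $\|u\|_p$ for $a=p$. The spaces $Y_{p,a}$ interpolate in both indices by the complex method. All bounds below are uniform in $h$.

First, $\Pi$ is bounded on $Y_{p,2}$. Indeed, $\|\Pi\E_hu\|_p\lesssim\|\E_hu\|_p\le[u]_{p,h}$. The difference $u-\E_hu$ has mean zero on each cube, so $L^2$-boundedness and the gradient bound for the kernel of $\Pi$ give
$$
\|\Pi(u-\E_hu)\|_{L^2(Q)}\lesssim\sum_{Q'\in\cD_h}\bigl(1+|x_Q-x_{Q'}|/h\bigr)^{-d-1}\|u\|_{L^2(Q')}\,.
$$
This matrix is bounded on $\ell^p$.

Let $Tu:=T_h\Pi(\cf_\Om u)$. We apply the Gagliardo--Nirenberg inequality on $\Om$ to $\phi_QTu$ and use \eqref{cacc} with $r=h$. This shows that
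\begin{equation}\label{sobolev}
T\colon Y_{p,2}\to Y_{p,a}\quad\mbox{and}\quad T\colon Y_{2,2}\to Y_{2,a}\qquad(2\le a<2^*).
\end{equation}
We claim that $T^N\colon Y_{p,2}\to Y_{p,a_1}$ for some $N\in\N$ and some $a_1>p$. If $p<2^*$, this is contained in \eqref{sobolev}.

Otherwise the semigroup is bounded on $L^q_\si(\Om)$ for some $q\in(p,\infty)$. By the Laplace transform, $T$ is then bounded on $Y_{q,q}$. Fix $a_0\in(2,2^*)$. Interpolation with $T\colon Y_{2,2}\to Y_{2,a_0}$ yields $T\colon Y_{p,p}\to Y_{p,a_1}$ for some $a_1>p$. Interpolating this with $T\colon Y_{p,2}\to Y_{p,a_0}$, we find for each $a\in[2,p]$ that
$$
T\colon Y_{p,a}\to Y_{p,\wt a}\,,\qquad\mbox{where}\quad
\frac1a-\frac1{\wt a}\ge\min\Bigl\{\frac12-\frac1{a_0},\,\frac1p-\frac1{a_1}\Bigr\}>0\,.
$$
After finitely many applications of $T$ we reach $Y_{p,p}$, and one more proves the claim.

Now let $u\in L^2_\si(\Om)$ with $[u]_{p,h}\le1$, and put $w:=T_h^Nu=T^Nu$. By the claim, $(I-\E_\rho)w$ is bounded in $Y_{p,a_1}$. For $Q\in\cD_h$, the fractional Poincar\'e inequality and \eqref{zeroext} give
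\begin{align*}
\|(I-\E_\rho)w\|_{L^2(Q)}&\lesssim(\rho/h)^{1/4}\|\phi_Qw\|_{H^{1/4}_h}\\
&\lesssim(\rho/h)^{1/4}\bigl\|\,|w|+h|\nabla w|\,\bigr\|_{L^2(2Q)}\,.
\end{align*}
By \eqref{cacc}, the norm of $(I-\E_\rho)w$ in $Y_{p,2}$ is therefore $\lesssim(\rho/h)^{1/4}$. As $2<p<a_1$, H\"older's inequality yields \eqref{smooth}.
\end{proof}

We can now state and prove the main result. Recall that $q_A$ was defined in \eqref{qA}.

\begin{theorem}\label{main}
Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. Let $A$ be a Stokes operator as above, with a bounded measurable hermitian viscosity satisfying \eqref{coercive}. Then $q_A\ge2^*$. Suppose further that
\begin{itemize}
\item[\bf a)] $2\le p<q_A$, or
\item[\bf b)] $2<p'<q_A$ and the Helmholtz projection is bounded on $L^p(\Om,\C^d)$,
\end{itemize}
and let $s>d|1/p-1/2|$. Then there is $C>0$ such that every $F\colon(0,\infty)\to\C$ with $\|F\|_{(s)}<\infty$ defines a bounded operator $F(A)$ on $L^p_\si(\Om)$, and
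\begin{equation}\label{mainest}
\|F(A)\|_{L^p_\si(\Om)\to L^p_\si(\Om)}\le C\sup_{n\in\Z}\|\om F(2^n\cdot)\|_{C^s}\,.
\end{equation}
For $p>q_A$, the estimate \eqref{mainest} fails for every $s$.
\end{theorem}

\begin{proof}
The case $p=2$ is the spectral theorem. Let $2<p<\max\{2^*,q_A\}$. Choose $\ga\in(1/2-\al,1/2)$ so close to $1/2$ that $s>\frac d{2\ga}(\frac12-\frac1p)$. By Theorem \ref{Stokesloc} and Lemma \ref{smoothing}, Theorem \ref{abstract} applies and gives \eqref{mainest}.

The functions $\la\mapsto e^{-t\la}$, $t>0$, are bounded in every norm $\|\cdot\|_{(s)}$. This shows both that $q_A\ge2^*$ and that \eqref{mainest} fails for $p>q_A$.

In case b), $\P$ is also bounded on $L^{p'}$. For $f\in L^2_\si(\Om)$ and $g\in L^{p'}(\Om,\C^d)$, case a) gives
$$
|\langle F(A)f,g\rangle|=|\langle f,\overline F(A)\P g\rangle|\lesssim\|F\|_{(s)}\|f\|_p\|g\|_{p'}\,.
$$
We conclude by density.
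\end{proof}

\begin{remark}\label{rem}
(1) On every bounded Lipschitz domain, the Helmholtz projection is bounded on $L^p$ for $3/2\le p\le3$. On $C^1$ domains it is bounded for $1<p<\infty$ (\cite{FMM,DM}). So \eqref{mainest} holds with no further hypothesis whenever
$$
p\ge3/2\qquad\mbox{and}\qquad|1/p-1/2|<1/d\,.
$$
This means $3/2\le p<\infty$ for $d=2$ and $3/2\le p<6$ for $d=3$. For $d\ge3$ and $p<3/2$, even the resolvent estimate can fail, already for constant viscosity (\cite{Sh2}).

(2) Let $p$ and $s$ be as in \eqref{mainest}. Then the Riesz means $(1-A/\la)_+^a$, $\la>0$, are uniformly bounded on $L^p_\si(\Om)$ for $a>d|1/p-1/2|$. Moreover, for $\tau\in\R$, the operators
$$
A^{i\tau}\,,\qquad(1+A)^{-s}e^{i\tau A}\,,\qquad(1+A)^{-s/2}e^{i\tau\sqrt A}
$$
have norm $\lesssim(1+|\tau|)^s$ on $L^p_\si(\Om)$. The last family describes waves in an incompressible elastic body with measurable shear modulus.

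(3) By Cauchy's estimates, \eqref{mainest} includes a bounded $H^\infty$-calculus on every sector. In particular, $A$ has maximal parabolic regularity on $L^p_\si(\Om)$.

(4) We make no assertion about the endpoints $p=q_A$ and $s=d|1/p-1/2|$.
\end{remark}

\section{The Stokes operator with constant viscosity}

In this section $A$ is the classical Stokes operator, so that $\mu(x)$ is the identity and $W=H^1_0(\Om,\C^d)$. Its semigroup is known to be bounded on $L^q_\si(\Om)$ for all $q\in[2,\infty)$ if $\partial\Om$ is of class $C^1$ (\cite{GS1}), and also on Lipschitz domains if $d\le3$ (\cite{GS2,Sh2}). In these cases $q_A=\infty$. Theorem \ref{main} and Remark \ref{rem} thus specialize as follows.

\begin{coro}
For the classical Stokes operator, \eqref{mainest} holds with any $s>d|1/p-1/2|$ in each of the following situations.
\begin{itemize}
\item[\bf a)] $\Om$ is a bounded $C^1$ domain, $d\ge2$, and $1<p<\infty$.
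\item[\bf b)] $\Om$ is a bounded Lipschitz domain, $d\le3$, and $3/2\le p<\infty$.
\item[\bf c)] $\Om$ is a bounded Lipschitz domain, $d\ge4$, $p\ge3/2$, and $|1/p-1/2|<1/d$.
\end{itemize}
\end{coro}

This operator also shows that the threshold for $s$ in Theorem \ref{main} cannot be lowered on any domain. We use transplantation in the manner of C.E.\ Kenig, R.J.\ Stanton, and P.A.\ Tomas (\cite{KST}).

\begin{theorem}\label{sharp}
Let $1<p<\infty$ and $s>0$. If the classical Stokes operator on a bounded Lipschitz domain satisfies \eqref{mainest}, then $s\ge d|1/p-1/2|$.
\end{theorem}

\begin{proof}
We may assume that $0\in\Om$. Let $A_n$ be the classical Stokes operator on $2^n\Om$, extended by zero to the orthogonal complement of $L^2_\si(2^n\Om)$ in $L^2_\si(\R^d)$. For $\varphi\in C^\infty_{c,\si}(\R^d)$ we have $A_n\varphi=-\Delta\varphi$ when $n$ is large. These fields form a core for $-\Delta$ on $L^2_\si(\R^d)$. Hence $A_n\to-\Delta$ in the strong resolvent sense.

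Let $F_\tau(\la):=\om(\la)e^{i\tau\la}$ for $\tau\ge1$. Then $F_\tau(A_n)\varphi\to F_\tau(-\Delta)\varphi$ in $L^2$. The operator $F_\tau(A_n)$ arises from $F_\tau(4^{-n}A)$ by dilation, and $\|F_\tau(4^{-n}\cdot)\|_{(s)}\lesssim\tau^s$. By \eqref{mainest}, Fatou's lemma and density,
$$
\|F_\tau(-\Delta)\|_{L^p_\si(\R^d)\to L^p_\si(\R^d)}\lesssim\tau^s\,.
$$
By duality on $\R^d$ we may assume that $p\ge2$. Choose a solenoidal Schwartz field $g$ with $\om(-\Delta)g\ne0$. The dispersive estimate for the Schr\"odinger group gives
$$
\|\om(-\Delta)g\|_p=\|F_\tau(-\Delta)e^{i\tau\Delta}g\|_p\lesssim\tau^{s-d(\frac12-\frac1p)}\|g\|_{p'}\,.
$$
Letting $\tau\to\infty$ proves the claim.
\end{proof}

\end{document}
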